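\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[B-C property and arithmeticity: a short proof]{A short proof that nonuniform Fuchsian and Kleinian lattices with bounded clustering are arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

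\begin{document}

\begin{abstract}
Hao proved that a nonuniform lattice in $\PSL(2,\bbR)$ or $\PSL(2,\bbC)$ is arithmetic if its traces have bounded clustering, and is derived from a quaternion algebra if they are uniformly separated. We give one short proof for both groups, based on the pigeonhole principle and the choice of a largest cluster.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A set $A\subset\bbC$ has the \emph{bounded clustering} property, or \emph{B-C property}, if the number of its points in a square $[m,m+1]+i[n,n+1]$ is bounded independently of $m,n\in\bbZ$. The squares may be replaced by all balls of any fixed radius, so the property is preserved by translations and dilations. It certainly holds if
\[
\Gap(A):=\inf\{|a-b| : a,b\in A,\ a\neq b\}
\]
is positive. For a subgroup $\Gamma$ of $\PSL(2,\bbC)$, the \emph{trace set} $\Tr(\Gamma)$ consists of the traces of all matrices in $\SL(2,\bbC)$ that represent elements of $\Gamma$.

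Arithmetic Fuchsian groups have trace sets with the B-C property, by a theorem of Luo and Sarnak \cite{LS}. This led to the following conjecture, which we quote in the form given in \cite{GL}.

\begin{conjecture}[Sarnak \cite{Sar}]\label{conj}
Let $\Gamma$ be a lattice in $\PSL(2,\bbR)$.
\begin{enumerate}
\item The B-C property of $\Tr(\Gamma)$ implies that $\Gamma$ is arithmetic.
\item The inequality $\Gap(\Tr(\Gamma))>0$ implies that $\Gamma$ is derived from a quaternion algebra.
\end{enumerate}
\end{conjecture}

Schmutz \cite{Sch} conjectured that linear growth of $\Tr(\Gamma)$ is already enough in (1), and gave an argument for nonuniform lattices. Geninska and Leuzinger \cite{GL} found that argument incomplete and proved (1) in the nonuniform case. Hao \cite{Hao23} then obtained both parts for nonuniform Fuchsian and Kleinian lattices. His theorem is the subject of this note.

\begin{mthm}[Hao \cite{Hao23}]\label{main}
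Let $F=\bbR$ or $\bbC$, and let $\Gamma$ be a nonuniform lattice in $\PSL(2,F)$.
\begin{enumerate}
\item $\Gamma$ is arithmetic whenever $\Tr(\Gamma)$ has the B-C property.
\item $\Gamma$ is derived from a quaternion algebra whenever $\Gap(\Tr(\Gamma))>0$.
\end{enumerate}
\end{mthm}

Parts of Theorem~\ref{main} have since been extended by deeper methods. Hao \cite{Hao24} proved Schmutz's conjecture for nonuniform Fuchsian lattices, using the Siegel--Walfisz theorem. Bogachev \cite{Bog} proved (2) for all lattices, using the theorems of Ratner and Shah and Margulis's commensurator criterion; his argument does not give (1). He also reports machine-generated proposed solutions of the conjectures of Sarnak and Schmutz, obtained with Kolpakov. We have not seen these and do not use them.

Our proof keeps the plan of \cite{Sch,GL,Hao23}: first rationality, then integrality. In \cite{Hao23} the first step is a count of traces, with a case analysis and estimates for Euler's function. The second step, modelled on \cite{GL}, builds large clusters from a chain of B\'ezout identities and uses the ideal class group. We replace each step by a short argument about the Euclidean lattices contained in $\Tr(\Gamma)-2$.
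\begin{itemize}
\item These lattices fall into finitely many commensurability classes, by Dirichlet approximation (Lemma~\ref{lines}). This gives the field and the rationality together.
\item A largest cluster in a union of commensurable lattices repeats periodically, and its copies leave no room for further points. This bounds all denominators at once (Lemma~\ref{denominators}).
\end{itemize}
The two fields $F$ are handled simultaneously. An order is produced directly, so the arithmeticity criteria of Takeuchi and Maclachlan--Reid are not needed either.

The other ingredients are borrowed. The normalization in Section~\ref{proof}, the use of the identities \eqref{identities}, and the comparison of two families of traces in part (2) follow \cite{Hao23} and have their origin in \cite{Sch}. Taking the span of a group as an order is classical; see \cite{Tak} and \cite[Chapter 8]{MR}.

Section~\ref{prelim} fixes terminology and records two pigeonhole lemmas. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{cor} notes what the same proof gives for groups that are not assumed to be lattices.

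\section{Definitions, notation, and preliminaries}\label{prelim}

Throughout, $F$ is $\bbR$ or $\bbC$, and balls are open. A lattice in a finite-dimensional real vector space is the $\bbZ$-span of a basis. For background on Fuchsian and Kleinian groups see \cite{MR}.

\subsection{Nonuniform lattices}\label{nonuniform}
Put $u(\lambda)=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$. We use two standard properties of a nonuniform lattice $\Gamma<\PSL(2,F)$. The second comes from moving a cusp to $\infty$.
\begin{enumerate}
\item[(P1)] $\Gamma$ is finitely generated.
\item[(P2)] Some conjugate of $\Gamma$ does not fix $\infty$ and contains $\pm u(\lambda)$ for all $\lambda$ in a lattice $\Lambda\subset F$.
\end{enumerate}

\subsection{Arithmetic groups}\label{arithmetic}
Only the split case of the definition will be needed. Let $k=\bbQ$ if $F=\bbR$, and let $k$ be an imaginary quadratic field if $F=\bbC$. Its ring of integers $\cO$ is a lattice in $F$. An \emph{order} in the quaternion algebra $M_2(k)$ is a subring $R$ with $1$ that is a finitely generated $\cO$-module and spans $M_2(k)$ over $k$. The matrices of determinant one in $R$ project to a lattice $PR^1<\PSL(2,F)$. By definition, a group conjugate to a finite index subgroup of $PR^1$ is \emph{derived from a quaternion algebra}, and a group commensurable with such a group is \emph{arithmetic}.

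\subsection{The pigeonhole principle}

\begin{lemma}[Dirichlet]\label{dirichlet}
Let $L$ be a lattice in a Euclidean space $E$, and let $\delta>0$. There is an integer $Q$ such that every $z\in E$ satisfies $\dist(mz,L)<\delta$ for some integer $m$ with $1\le m\le Q$.
\end{lemma}

\begin{proof}
Cover the torus $E/L$ by $Q$ sets of diameter less than $\delta$. Two of the points $0,z,\dots,Qz$ project into the same set. Take their difference.
\end{proof}

\begin{lemma}\label{dense}
Let $\cO$ be as in \S\ref{arithmetic}, let $Y\subset F$ satisfy $\cO Y\subset Y$, and let $r$ be a positive integer. If $Y+r\cO$ is not dense in $F$, then $NY\subset\cO$ for some positive integer $N$.
\end{lemma}

\begin{proof}
Take a ball disjoint from $Y+r\cO$. Since $\cO$ is a lattice in $F$, there is $\delta>0$ such that $w\cO$ meets this ball whenever $0<|w|<\delta$. Let $Q$ be given by Lemma~\ref{dirichlet} for $r\cO$ and $\delta$. For each $y\in Y$ there are $1\le m\le Q$ and $x\in\cO$ such that $w=my-rx$ has $|w|<\delta$. But $w\cO\subset Y+r\cO$, so $w=0$. Hence $my\in\cO$, and $N=Q!$ works.
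\end{proof}

\section{Fuchsian and Kleinian groups}\label{proof}

In this section $\Gamma<\PSL(2,F)$ is a nonuniform lattice whose trace set has the B-C property, and $G$ is its preimage in $\SL(2,F)$. Conjugate $\Gamma$ as in (P2), and pick $g\in G$ with $g\infty\neq\infty$. After a further conjugation by a dilation and a translation, we have $1\in\Lambda$ and $g\infty=0$. Thus
\[
g=\begin{pmatrix}0&-1/\beta\\ \beta&*\end{pmatrix}
\qquad\text{for some }\beta\in F^\times.
\]

Let $C$ be the set of lower left entries of the matrices in $G$. Then $\beta\in C$, and $C=-C$ because $-I\in G$. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$. The lower left entries of $g^{-1}\gamma$, $g^{-1}\gamma g$, $\gamma$ and $\gamma g$ show that
\begin{equation}\label{entries}
\beta a,\quad \beta^2b,\quad c,\quad \beta d\ \in\ C.
\end{equation}
We also have
\begin{equation}\label{identities}
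\tr(\gamma u(\lambda))=\tr\gamma+c\lambda,
\qquad
\gamma u(\lambda)\gamma^{-1}=
\begin{pmatrix}1-ac\lambda&a^2\lambda\\-c^2\lambda&1+ac\lambda\end{pmatrix}.
\end{equation}
The first identity, applied to $\gamma$ and then to $\gamma u(\lambda)\gamma^{-1}$, gives
\begin{equation}\label{traces}
\tr\gamma+c\Lambda\subset\Tr(\Gamma),
\qquad
2+c^2\lambda\Lambda\subset\Tr(\Gamma)\quad\text{for all }\lambda\in\Lambda.
\end{equation}

\subsection{Step one: rationality}
Let $V$ be the $\bbQ$-span of $\Lambda$, and put
\[
k=\{z\in F : zV\subset V\},
\qquad
S=\{c^2\lambda : c\in C,\ \lambda\in\Lambda\}.
\]
Since $1\in V$, we have $\bbQ\subset k\subset V$. So $k$ is a subring of $F$ of finite dimension over $\bbQ$, hence a field. A \emph{$k$-line} is a set $xk$ with $x\in F^\times$.

\begin{lemma}\label{lines}
$S$ is contained in finitely many $k$-lines.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be nonzero elements of $S$ on distinct $k$-lines, with $n\ge2$. We bound $n$. For $i\neq j$ we have $x_iV\not\subset x_jV$, so
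\[
\dim_\bbQ(x_iV\cap x_jV)<\dim_\bbQ V=\dim_\bbR F.
\]
Therefore $x_i\Lambda\cap x_j\Lambda$ spans a proper real subspace of $F$. Let $W$ be the union of these finitely many subspaces, and choose $z\in F$ with $\dist(z,W)>1$.

Apply Lemma~\ref{dirichlet} to the point $(z,\dots,z)$ and the lattice $\prod_i x_i\Lambda$ in $F^n$. We get an integer $m\geq1$ and points $y_i\in x_i\Lambda$ with $|y_i-mz|<1$. As $\dist(mz,W)=m\dist(z,W)>1$, no $y_i$ lies in $W$, so the $y_i$ are distinct. By \eqref{traces}, the numbers $2+y_i$ are $n$ distinct traces in one ball of radius one. The B-C property now bounds $n$.
\end{proof}

\begin{lemma}\label{rational}
The field $k$ equals $V$, so it is $\bbQ$ if $F=\bbR$ and is imaginary quadratic if $F=\bbC$. Every $c\in C$ satisfies $c^2\in k$. Every $\gamma\in G$ lies in $sM_2(k)$, where $s$ is an element of $C$ or a product of two elements of $C$.
\end{lemma}

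\begin{proof}
We first observe that, for $x\in F^\times$, $z\in F$ and $j\in\{1,2\}$,
\begin{equation}\label{test}
x(z+n)^j\in S\ \text{ for all }n\in\bbZ
\quad\Longrightarrow\quad z\in k.
\end{equation}
Indeed, by Lemma~\ref{lines} a single $k$-line contains $x(z+n)^j$ for $j+1$ different integers $n$. The corresponding polynomials $(X+n)^j$ span the rational polynomials of degree at most $j$. So that line contains both $x$ and $xz$.

For $\lambda\in\Lambda$ and $n\in\bbZ$ we have $\beta^2(\lambda+n)\in S$. By \eqref{test}, $\Lambda\subset k$, and so $k=V$.

Now let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c\neq0$. The lower right entry of $\gamma u(n)$ is $d+nc$, so $\beta(d+nc)\in C$ by \eqref{entries}. Hence $\beta^2c^2(d/c+n)^2\in S$ for all $n\in\bbZ$, and \eqref{test} gives $d/c\in k$. This conclusion applies equally to $\gamma^{-1}$ and to $\gamma u(1)\gamma^{-1}$, where it reads
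\[
\frac ac\in k,\qquad \frac{1+ac}{c^2}\in k.
\]
Subtracting, we get $c^2\in k$. Then also $b/c=(a/c)(d/c)-1/c^2\in k$, so $\gamma\in cM_2(k)$.

If $c=0$, write $\gamma=g\cdot g^{-1}\gamma$. The lower left entries of the two factors are $\beta$ and $-\beta a$. Both are nonzero, so the previous case applies to each factor.
\end{proof}

\subsection{Step two: bounded denominators}
Let $\cO$ be the ring of integers of $k$. Since $k=V$, we can fix a positive integer $q$ with $q\cO\subset\Lambda$.

\begin{lemma}\label{denominators}
There is a positive integer $N$ such that $Ne^2\in\cO$ for every entry $e$ of every matrix in $G$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the lattices $c^2\cO$ over all nonzero $c\in C$. By \eqref{traces} we have $2+qY\subset\Tr(\Gamma)$, so $Y$ has the B-C property. Among all balls of radius one in $F$, choose a ball $B$ that contains the largest number of points of $Y$. Put $P=Y\cap B$.

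The finite set $P$ is covered by finitely many of the lattices $c^2\cO$. Since $c^2\in k^\times$, there is a positive integer $r$ such that each of them contains $r\cO$. For $w\in r\cO$ we therefore have $P+w\subset Y\cap(B+w)$, and the choice of $B$ forces
\[
Y\cap(B+w)=P+w.
\]
In other words, $(Y-w)\cap B=P$ for all $w\in r\cO$. Thus $(Y+r\cO)\cap B=P$ is finite, and $Y+r\cO$ is not dense in $F$.

By Lemma~\ref{dense}, the numbers $c^2$ with $c\in C$ have a common denominator. By \eqref{entries}, the square of any entry is such a number multiplied by $1$, $\beta^{-2}$ or $\beta^{-4}$. These are three fixed elements of $k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}

\begin{proof}
(1) Let $G_0=G\cap\SL(2,k)$, and let $\Gamma_0$ be its image in $\Gamma$. By Lemma~\ref{rational}, $G_0$ contains the square of every element of $G$. The quotient of $G$ by the subgroup generated by the squares is abelian of exponent at most two, hence finite by (P1). So $\Gamma_0$ has finite index in $\Gamma$.

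Let $N$ be as in Lemma~\ref{denominators}. If $e$ is an entry of a matrix in $G_0$, then $Ne\in k$ and $(Ne)^2\in\cO$, so $Ne\in\cO$. The $\cO$-span $R$ of $G_0$ therefore lies in $N^{-1}M_2(\cO)$ and is finitely generated. It is a ring with $1$ because $G_0$ is a group. It spans $M_2(k)$ because it contains
\[
u(1)-I=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\qquad
gu(1)g^{-1}-I=\begin{pmatrix}0&0\\-\beta^2&0\end{pmatrix}
\]
and their two products. So $R$ is an order, and $\Gamma_0\subset PR^1$. Both groups are lattices, so the index is finite. Hence $\Gamma_0$ is derived from a quaternion algebra, and $\Gamma$ is arithmetic.

(2) Suppose that $\Gap(\Tr(\Gamma))>0$. Then the B-C property holds, so everything above applies. Moreover, the difference set $\Tr(\Gamma)-\Tr(\Gamma)$ misses a punctured neighborhood of $0$, so it is not dense in $F$. If $\gamma\in G$ has lower left entry $c\neq0$, then by \eqref{traces} the difference set contains
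\[
(\tr\gamma+qc\cO)-(2+qc^2\cO)=\tr\gamma-2+qc\,(c\cO+\cO).
\]
Thus $c\cO+\cO$ is not dense, and Lemma~\ref{dense} with $Y=c\cO$ and $r=1$ gives $c\in k$. So $C\subset k$, and Lemma~\ref{rational} shows that $G=G_0$. Therefore $\Gamma=\Gamma_0$ is derived from a quaternion algebra.
\end{proof}

\section{A corollary}\label{cor}

Up to and including the construction of the order $R$, the hypothesis that $\Gamma$ is a nonuniform lattice entered only through (P1) and (P2). This yields the following statement. For $F=\bbR$ a stronger one is known \cite[Theorem B]{Hao24}.

\begin{corollary}
Let $\Gamma$ be any subgroup of $\PSL(2,F)$ satisfying \textup{(P1)} and \textup{(P2)}. If $\Tr(\Gamma)$ has the B-C property, then a finite index subgroup of $\Gamma$ is conjugate into $\PSL(2,\cO)$, for some $\cO$ as in \S\ref{arithmetic}.
\end{corollary}

\begin{proof}
Take $G_0$, $N$ and $R$ as in \S\ref{end}. The ring $R/NR$ is finite, so the kernel of $G_0\to(R/NR)^\times$ has finite index in $G$. This kernel lies in $I+NR\subset M_2(\cO)$.
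\end{proof}

\begin{thebibliography}{9}

\bibitem{Bog}
N.~Bogachev, \emph{Proof of the positive trace gap conjecture}, arXiv:2609.29033 (2026).

\bibitem{GL}
S.~Geninska and E.~Leuzinger, \emph{A geometric characterization of arithmetic Fuchsian groups}, Duke Math. J. \textbf{142} (2008), no.~1, 111--125.

\bibitem{Hao23}
Y.~Hao, \emph{Bounded clustering property characterizes arithmetic nonuniform Kleinian groups}, arXiv preprint (March 2023).

\bibitem{Hao24}
Y.~Hao, \emph{On trace sets of hyperbolic surfaces and a conjecture of Sarnak and Schmutz}, arXiv:2410.05223 (2024).

\bibitem{LS}
W.~Luo and P.~Sarnak, \emph{Number variance for arithmetic hyperbolic surfaces}, Comm. Math. Phys. \textbf{161} (1994), no.~2, 419--432.

\bibitem{MR}
C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics, vol.~219, Springer, 2003.

\bibitem{Sar}
P.~Sarnak, \emph{Arithmetic quantum chaos}, The Schur lectures (1992) (Tel Aviv), Israel Math. Conf. Proc., vol.~8, Bar-Ilan Univ., Ramat Gan, 1995, pp.~183--236.

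\bibitem{Sch}
P.~Schmutz, \emph{Arithmetic groups and the length spectrum of Riemann surfaces}, Duke Math. J. \textbf{84} (1996), no.~1, 199--215.

\bibitem{Tak}
K.~Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan \textbf{27} (1975), no.~4, 600--612.

\end{thebibliography}

\end{document}
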